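\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Uc}{\mathcal U}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Opw}{\operatorname{Op}_h^w}
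\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Dissipative limiting absorption principle]{The dissipative limiting absorption principle under sharp regularity conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the limiting absorption principle for $H_0-iV$, $V\geq0$, under a Dini condition in which regularity is measured relative to $V$ itself. No commutator has to exist. The estimates hold in Besov spaces, uniformly in parameters, and we obtain the optimal H\"older exponent for the boundary values. The result fails for every modulus of continuity which is not Dini. For the high frequency Helmholtz equation with damped trapped trajectories, we allow measurable absorption indices and, in dimension at least two, we find the exact decay that must be required of the derivatives of a smooth one.
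\end{abstract}

\maketitle

\section{Introduction}

In a medium with variable absorption, the high frequency Helmholtz equation takes the form
\[
(H_h-E)u=f,\qquad H_h=-h^2\Delta+V_1(x)-i\nu(h)V_2(x),\qquad x\in\R^n .
\]
Here $h$ is proportional to the wavelength, $V_1$ is real, $V_2\geq0$ is the absorption index and $0<\nu(h)\leq1$. The outgoing solution is the limit of $(H_h-z)^{-1}f$ as $z$ tends to $E$ from the upper half-plane. We ask how regular the absorption must be for this limit to exist with uniform estimates.

Royer \cite{Roy10} treated this equation by extending the commutator method of Mourre \cite{Mou81} to operators $H=H_0-iV$ with $V\geq0$. He assumes that $H_0$ and $V$ both have two commutators with a selfadjoint operator $A$, and that
\begin{equation}\label{mourre}
\one_J(H_0)\big(i[H_0,A]+c_0V\big)\one_J(H_0)\geq\alpha\one_J(H_0).
\end{equation}
His main theorem bounds $\jp A^{-s}(H-z)^{-1}\jp A^{-s}$ by $C/\alpha$ for $s>\frac12$, and gives boundary values which are H\"older continuous of order $\frac{2s-1}{2s+1}$. The theory was later extended to powers of the resolvent \cite{BR14} and to form perturbations \cite{Roy16}, where the number of commutators and the H\"older exponent are unchanged. See also \cite{BG10} for thresholds. For bounded $H$, Bourget, Sambou and Taarabt \cite{BST20} lowered the regularity to the class $\mathcal C^{1,1}(A)$. In the selfadjoint theory this class is optimal in the Besov scale, and the optimal H\"older exponent is $s-\frac12$ (see \cite{ABG96,BdMG96}, and \cite{Kru26} for operators without a spectral gap). In all these results $V$ has at least one commutator with $A$.

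In section \ref{sec-abs} we show that the sign of $V$ makes this unnecessary. Put $H(t)=e^{-itA}He^{itA}$. Up to a term which is spectrally supported outside $J$, our regularity assumption is
\begin{equation}\label{intro-dini}
\big|\ip{(H(t)+H(-t)-2H)u}{u}\big|\leq\eta(t)\big(\ip{Vu}u+\alpha t\nr u^2\big),\qquad\int_0\eta(t)\frac{dt}t<\infty .
\end{equation}
Without the term $\ip{Vu}u$ this would be the class $\mathcal C^{1,1}(A)$. With it, we can take $V=W^*W$ where $W$ has only half a derivative with respect to $A$, in the sense of the class $\mathcal C^{1/2,1}$. Theorem \ref{th-main} gives the bound $C/\alpha$ in Besov spaces, the limiting absorption principle and an explicit modulus of continuity. It covers the settings of \cite{Roy10,Roy16}, and there it raises the H\"older exponent from $\frac{2s-1}{2s+1}$ to $s-\frac12$ for all $s<\frac32$. We use Mourre's differential inequality, with a regularization along the group $e^{itA}$ of the kind introduced by Boutet de Monvel and Georgescu \cite{ABG96,BdMG96}. The new point is that every error is estimated in the norm on the right of \eqref{intro-dini}.

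Section \ref{sec-helm} deals with the Helmholtz equation under the dynamical condition of \cite{Roy10}: each trapped trajectory meets the absorbing region. In \cite{Roy10}, and in \cite{Roy14} which allows a short range $V_2$ to change sign, the absorption index is smooth. We obtain the estimate of \cite{Roy10} and the outgoing solution for measurable indices. We only ask that, up to a short range error, their order of magnitude does not change within one wavelength.

In section \ref{sec-nec} we show that these conditions are sharp. The abstract theorem fails for each modulus of continuity $\eta$ for which the integral in \eqref{intro-dini} diverges, and its H\"older exponent cannot be raised. For the Helmholtz equation with $n\geq2$, let $m$ be positive and nonincreasing. Then the resolvent estimate holds for all smooth $V_2\geq0$ which satisfy the dynamical condition and $|\partial^\beta V_2|\leq C_\beta m(|x|)$ for all $\beta$ \emph{if and only if $m$ is integrable}. In the positive direction it is even enough that $V_2$ be bounded with $\partial_r^2V_2\leq m(|x|)$.

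\section{Commutator method with a rough dissipative part}\label{sec-abs}

Let $H_0$ be selfadjoint on a Hilbert space $\Hc$, whose scalar product is linear in the first argument. Let $\Gc$ be its form domain, with norm $\nr{\jp{H_0}^{1/2}u}$, where $\jp x=(1+|x|^2)^{1/2}$. Thus $\Gc\subset\Hc\subset\Gc^*$. By a \emph{form} we mean an element of $\Lc(\Gc,\Gc^*)$, with the norm of this space. For a form $T\geq0$ the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\nr{Tu}_{\Gc^*}^2\leq\nr T\ip{Tu}u .
\end{equation}
Let $V\geq0$ be a form and $H=H_0-iV$. If $\Im z>0$ and $f=(H-z)u$, then
\begin{equation}\label{diss}
\ip{Vu}u+\Im z\nr u^2\leq|\ip fu| .
\end{equation}
Since $\nr u_\Gc\leq C_z\nr{f+iVu}_{\Gc^*}$, it follows from \eqref{cs} and \eqref{diss} that $H-z$ is bounded below. The same holds for its adjoint, so $R(z)=(H-z)^{-1}$ exists in $\Lc(\Gc^*,\Gc)$. We write $\C_{I,+}=\{z:\Re z\in I,\ \Im z>0\}$.

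\subsection{Dini-conjugate operators}

Let $J$ be a bounded open interval and $\alpha\in\,]0,1]$. We set
\[
\Pi=\one_{\R\setminus J}(H_0),\qquad Q=V+\jp{H_0}\Pi,\qquad |u|_t^2=\ip{Qu}u+\alpha t\nr u^2\quad(0<t\leq1).
\]
Since $J$ is bounded,
\begin{equation}\label{Gnorm}
\nr u_\Gc^2\leq\nr{\Pi u}_\Gc^2+C\nr u^2\leq C(\alpha t)^{-1}|u|_t^2 .
\end{equation}
Let $A$ be selfadjoint. If $e^{itA}$ preserves $\Gc$, it is a $C_0$-group on $\Gc$ and on $\Gc^*$ (see \cite{ABG96}). For a form $T$ we then write $T(t)=e^{-itA}Te^{itA}$. The derivatives at $t=0$, when they exist, are denoted by $T'=i[T,A]$ and $T''$.

\begin{definition}\label{def}
Let $c_0\geq1$, $t_0\in\,]0,1]$, and let $\eta\geq0$ be measurable with $\int_0^{t_0}\eta(t)\,dt/t<\infty$. We call $A$ \emph{Dini-conjugate} to $H$ on $J$, with bound $\alpha$, if the following holds for $0<t\leq t_0$.
\begin{enumerate}[(a)]
\item $\nr V\leq c_0$, and $e^{\pm itA}$ preserves $\Gc$ with $\nr{e^{\pm itA}}_{\Lc(\Gc)}\leq c_0$.
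\item The form $\Theta(t)=H(t)+H(-t)-2H$ satisfies $|\ip{\Theta(t)u}u|\leq\eta(t)|u|_t^2$ for $u\in\Gc$.
\item $H_0(t)-H_0(-t)+c_0Q\geq\alpha t$.
\end{enumerate}
\end{definition}

In this section the constants depend only on $c_0$, $t_0$, $\eta$, $J$, and on the interval $I$ and the exponent $s$ introduced below. The results are therefore uniform for families $(H_h,A_h,\alpha_h)$.

We first check that the definition contains the earlier ones. In the next statement, case (i) is the setting of \cite{Roy16} and case (ii) is that of \cite[Definition 2.1]{Roy10}. In the latter setting, the bound for $e^{itA}$ on $\Dc$ follows from the bound for $H_0'$ by Gronwall's lemma, and the bounds on $\Gc$ follow by interpolation.

\begin{proposition}\label{prop-old}
Assume (a), \eqref{mourre}, and that $H_0'$, $V'$ are forms of norm at most $c_0\sqrt\alpha$. Let $\Dc$ be the domain of $H_0$, and assume one of the following:
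\begin{enumerate}[(i)]
\item $H''$ is a form of norm at most $c_0\alpha$;
\item $\nr{e^{itA}}_{\Lc(\Dc)}\leq c_0$ for $|t|\leq t_0$, the norms of $H_0'$ and $V'$ in $\Lc(\Dc,\Hc)$ are at most $c_0\sqrt\alpha$, and $\nr{H''}_{\Lc(\Dc,\Dc^*)}\leq c_0\alpha$.
\end{enumerate}
Then $A$ is Dini-conjugate to $H$ with bound $\alpha$ and $\eta(t)=Ct$, for new constants $c_0,t_0$ independent of $\alpha$.
\end{proposition}

\begin{proof}
Let $T=H(t)-H-tH'$, $u_2=\Pi u$ and $u_1=u-u_2$. The norms of $u_1$ in $\Hc$, $\Gc$ and $\Dc$ are comparable. Taylor's formula gives
\begin{gather*}
\nr T\leq C|t|,\qquad|\ip{Tu_1}{u_1}|\leq C\alpha t^2\nr u^2,\\
\nr{Tu_1}_{\Gc^*}+\nr{T^*u_1}_{\Gc^*}\leq C\sqrt\alpha\,|t|^{3/2}\nr u .
\end{gather*}
In case (ii) the last bound uses $\nr w_{\Gc^*}^2\leq C\nr w\nr w_{\Dc^*}$. Hence $|\ip{Tu}u|\leq C|t|\,|u|_{|t|}^2$, which implies (b). Next, by \eqref{mourre},
\[
\ip{H_0'u}u\geq\alpha\nr{u_1}^2-c_0\ip{Vu_1}{u_1}-C\sqrt\alpha\,(\nr{u_1}+\nr{u_2}_\Gc)\nr{u_2}_\Gc,
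\]
so $H_0'\geq\frac34\alpha-CQ$. Taking real parts in the bound for $T$, we obtain $H_0(t)-H_0(-t)\geq\frac32\alpha t-Ct(Q+\alpha t)$. This gives (c) for small $t$.
\end{proof}

If $H$ is a finite sum of forms, (b) can be checked term by term. We say that a form $T$ \emph{contributes} $\eta$ if $|\ip{(T(t)+T(-t)-2T)u}u|\leq\eta(t)|u|_t^2$.

\begin{proposition}\label{prop-crit}
Any form $T$ contributes $C(\alpha t)^{-1}\nr{T(t)+T(-t)-2T}$. If $W$ is bounded from $\Gc$ to a Hilbert space, $W^*W\leq V$, and
\begin{equation}\label{half}
\big|\,\nr{We^{\pm itA}u}-\nr{Wu}\,\big|\leq\delta(t)\sqrt{\alpha t}\,\nr u_\Gc,
\end{equation}
then $W^*W$ contributes $C(\delta(t)+\delta(t)^2)$.
\end{proposition}

\begin{proof}
The first claim follows from \eqref{Gnorm}. For the second, the right side of \eqref{half} is at most $C\delta(t)|u|_t$, and $\nr{Wu}\leq|u|_t$. So $\nr{We^{\pm itA}u}^2$ and $\nr{Wu}^2$ differ by at most $C(\delta+\delta^2)|u|_t^2$.
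\end{proof}

The first criterion gives a Dini function exactly when $T$ is of class $\mathcal C^{1,1}$ as a form. If $H_0$ is in this class then $H_0(t)$ is differentiable in norm \cite{ABG96}, and \eqref{mourre} implies (c) for small $t$ as above. The second criterion applies as soon as
\[
\int_0^1\sup_{|\tau|\leq t}\nr{W(\tau)-W}_{\Lc(\Gc,\Hc)}\frac{dt}{t^{3/2}}<\infty,
\]
which is the class $\mathcal C^{1/2,1}$. It also applies to $Wu=\ip uw$ with $w$ in the space $B(A)$ defined below. If $w$ is not in the domain of $A$, then $W^*W$ has no bounded commutator with $A$.

\subsection{The abstract theorem}

Assume that $A$ is Dini-conjugate to $H$. Let $I\subset J$ be a compact interval, and $I'$ an open interval with $I\subset I'\Subset J$. Fix an even function $k\geq0$ in $C_0^\infty(\R)$, supported in $\{\frac12\leq|\tau|\leq1\}$, with $\int\tau^2k(\tau)\,d\tau=1$. For $\sigma\in\,]0,1]$ and $\e\in\,]0,t_0]$ we define the strong integral
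\[
H_\e=\int_\R H(\e\tau)\kappa(\tau)\,d\tau,\qquad\kappa(\tau)=\tau(\tau-i\sigma)k(\tau).
\]
Since $\int\kappa=1$, the form $H_\e$ tends strongly to $H$ as $\e\to0$. We also set
\[
\Uc_\e=\{z:\Re z\in I',\ \Im z>-\sigma^2\alpha\e\},\qquad\bar\eta(\e)=\int_{\e/2}^\e\eta(t)\frac{dt}t .
\]
Then $\bar\eta(\e)\to0$ and $\int_0^{t_0}\bar\eta(\e)\,d\e/\e<\infty$. By polarization, (b) gives
\begin{equation}\label{polar}
|\ip{\Theta(t)u}v|\leq2\eta(t)|u|_\e|v|_\e\qquad(0<t\leq\e).
\end{equation}
The next proposition replaces Mourre's quadratic estimate.

\begin{proposition}\label{prop-quad}
There are $\sigma,\e_0>0$ such that for $\e\leq\e_0$, $z\in\Uc_\e$, $u\in\Gc$, and $f$ equal to $(H_\e-z)u$ or to $(H_\e-z)^*u$, we have
\begin{equation}\label{quad}
|u|_\e^2+(\Im z)_+\nr u^2\leq C\big(|\ip fu|+\nr f_{\Gc^*}^2\big).
\end{equation}
Consequently $G_\e(z)=(H_\e-z)^{-1}$ exists in $\Lc(\Gc^*,\Gc)$, is holomorphic on $\Uc_\e$, and has norm at most $C/(\alpha\e)$.
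\end{proposition}

\begin{proof}
Until $\sigma$ is fixed, the constants do not depend on it. We take $\e_0$ so small that $\bar\eta\leq\sigma^2$ on $]0,\e_0]$. Separating the even and odd parts of $\kappa$, we get
\[
H_\e=H_0-iV+S-i\sigma X-\sigma Y,
\]
where $S=\int_0^\infty\Theta(\e\tau)\tau^2k\,d\tau$ and
\[
X=\int_0^\infty\big(H_0(\e\tau)-H_0(-\e\tau)\big)\tau k\,d\tau,\qquad Y=\int_0^\infty\big(V(\e\tau)-V(-\e\tau)\big)\tau k\,d\tau .
\]
The forms $X$ and $Y$ are symmetric. Since $V\geq0$, the imaginary part of (b) yields
\[
\pm\big(V(t)-V(-t)\big)\leq V(t)+V(-t)\leq(2+\eta(t))(Q+\alpha t).
\]
From this and \eqref{polar} we obtain
\begin{equation}\label{SY}
|\ip{Su}v|\leq C\sigma^2|u|_\e|v|_\e,\qquad|\ip{Yu}v|\leq C|u|_\e|v|_\e .
\end{equation}
We have $\int_0^\infty\tau^2k=\frac12$ and $\int_0^\infty\tau k\leq1$. So by (c) the form $Z=X+(c_0+1)Q$ satisfies $Z\geq\frac12(Q+\alpha\e)$, and by (a) its norm is at most $C$. Put
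\[
a^2=\ip{Vu}u,\qquad b^2=\ip{Zu}u\geq\tfrac12|u|_\e^2 .
\]
Let $f=(H_\e-z)u$. By \eqref{cs} and \eqref{SY}, and since $|v|_\e\leq C\nr v_\Gc$, we have $\nr{(H_\e-H_0)u}_{\Gc^*}\leq C(a+\sigma b)$. As $|x-z|\geq c\jp x$ for real $x\notin J$, this gives
\begin{equation}\label{ell}
\nr{\Pi u}_\Gc\leq C\nr{(H_0-z)u}_{\Gc^*}\leq C\big(\nr f_{\Gc^*}+a+\sigma b\big).
\end{equation}
On the other hand,
\begin{align*}
-\Im\ip fu&=a^2+\sigma\ip{Xu}u+\Im z\nr u^2-\Im\ip{Su}u\\
&\geq a^2+\sigma b^2+(\Im z)_+\nr u^2-C\sigma\big(a^2+\nr{\Pi u}_\Gc^2\big)-C\sigma^2b^2 .
\end{align*}
Inserting \eqref{ell}, we find
\[
(1-C\sigma)(a^2+\sigma b^2)+(\Im z)_+\nr u^2\leq|\ip fu|+C\nr f_{\Gc^*}^2 .
\]
We fix $\sigma$ with $C\sigma\leq\frac12$ and obtain \eqref{quad}. For the adjoint, the imaginary part changes sign and the estimates are the same. By \eqref{Gnorm}, both operators are then bounded below by $\alpha\e/C$, which proves the last assertion.
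\end{proof}

Let $\Omega_0=\,]-1,1[$ and $\Omega_j=\{2^{j-1}\leq|x|<2^j\}$ for $j\geq1$. The Besov space $B(A)$ is defined by the norm $\nr f_{B(A)}=\sum_j2^{j/2}\nr{\one_{\Omega_j}(A)f}$. It contains the domain of $\jp A^s$ for each $s>\frac12$. Here is our main result.

\begin{theorem}\label{th-main}
Let $A$ be Dini-conjugate to $H$ on $J$ with bound $\alpha$, and let $I\subset J$ be a compact interval.
\begin{enumerate}[(i)]
\item For $f,g\in B(A)$, the function $\ip{R(z)f}g$ extends continuously to the closure of $\C_{I,+}$, and on this set
\begin{equation}\label{bound}
|\ip{R(z)f}g|\leq\frac C\alpha\nr f_{B(A)}\nr g_{B(A)} .
\end{equation}
\item For $s>\frac12$ and $z,z'\in\C_{I,+}$,
\begin{multline}\label{modulus}
\nr{\jp A^{-s}\big(R(z)-R(z')\big)\jp A^{-s}}\\
\leq\frac C\alpha\int_0^{t_0}\big(\eta(t)+t^{s-\frac12}\big)\min\Big(1,\frac{|z-z'|}{\alpha t}\Big)\frac{dt}t .
\end{multline}
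In particular $\jp A^{-s}R(\lambda+i0)\jp A^{-s}$ exists in norm and is continuous in $\lambda\in J$.
\item If $\frac12<s<\frac32$ and $\eta(t)\leq c_0t^{s-1/2}$, then the right side of \eqref{modulus} is at most
\[
C\alpha^{-s-\frac12}|z-z'|^{s-\frac12}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
By proposition \ref{prop-old}, part (iii) applies for every $s\in\,]\frac12,\frac32[$ under the hypotheses of \cite[Theorem 2.3]{Roy10}. That theorem gives $C\alpha^{-1}(|z-z'|/\alpha)^\theta$ with $\theta=\frac{2s-1}{2s+1}$. We get the same expression with $\theta=s-\frac12$, and hence with any $\theta<1$ when $s\geq\frac32$.
\end{remark}

\begin{proof}
\noindent{\bf 1.} After a change of variable in the integral, derivatives of $H_\e(t)$ in $\e$ or $t$ fall on $\kappa$. They therefore exist in norm, and
\[
\partial_\e H_\e=-\frac1\e\int H(\e\tau)(\tau\kappa)'\,d\tau,\qquad H_\e'=-\frac1\e\int H(\e\tau)\kappa'\,d\tau .
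\]
The function $(\tau+i\sigma)\kappa=\tau(\tau^2+\sigma^2)k$ is odd, so its derivative is even and has integral zero on $\R_+$. Hence
\[
N_\e:=\partial_\e H_\e+i\sigma H_\e'=-\frac1\e\int_0^\infty\Theta(\e\tau)\big((\tau+i\sigma)\kappa\big)'\,d\tau,
\]
and \eqref{polar} gives
\begin{equation}\label{N}
|\ip{N_\e u}v|\leq C\e^{-1}\bar\eta(\e)|u|_\e|v|_\e .
\end{equation}
We have $\partial_\e G_\e=-G_\e N_\e G_\e+i\sigma G_\e H_\e'G_\e$. For $f,g$ in the domain of $A$, differentiating $e^{-itA}G_\e e^{itA}=(H_\e(t)-z)^{-1}$ at $t=0$ gives
\[
\ip{G_\e H_\e'G_\e f}g=-i\ip{G_\e Af}g+i\ip{G_\e f}{Ag}.
\]
So if $f_\e,g_\e$ lie in the domain of $A$ and are $C^1$ in $\e$, and if $u=G_\e f_\e$ and $v=G_\e^*g_\e$, then
\begin{equation}\label{deriv}
\partial_\e\ip{G_\e f_\e}{g_\e}=-\ip{N_\e u}v+\ip{(\partial_\e+\sigma A)f_\e}v+\ip u{(\partial_\e-\sigma A)g_\e}.
\end{equation}

\noindent{\bf 2.} Fix $\phi\in C_0^\infty(]-2,2[)$. We claim that for $\e\leq\e_0$ and $z\in\Uc_\e$,
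\begin{equation}\label{apriori}
|G_\e\phi(\e A)f|_\e+|G_\e^*\phi(\e A)f|_\e\leq C\alpha^{-1/2}\nr f_{B(A)} .
\end{equation}
Let $\nr f_{B(A)}=1$, $f_\e=g_\e=\phi(\e A)f$ and $y(\e)=1+\alpha|\ip{G_\e f_\e}{f_\e}|$. By \eqref{quad}, $|u|_\e^2+|v|_\e^2\leq Cy/\alpha$. Moreover $\nr{\partial_\e f_\e}+\nr{Af_\e}\leq C\ell(\e)$, where $\ell(\e)=\nr{A\one_{[0,2]}(\e|A|)f}$. Since $\nr u\leq(\alpha\e)^{-1/2}|u|_\e$, and likewise for $v$, \eqref{N} and \eqref{deriv} give
\[
|y'(\e)|\leq C\big(\e^{-1}\bar\eta(\e)+\e^{-1/2}\ell(\e)\big)y(\e)
\]
almost everywhere. The coefficient is integrable, because
\[
\int_0^1\ell(\e)\frac{d\e}{\sqrt\e}\leq\sum_j2^j\nr{\one_{\Omega_j}(A)f}\int_0^{2^{2-j}}\frac{d\e}{\sqrt\e}\leq4 .
\]
We have $y(\e_0)\leq C$, and $\Uc_\e\subset\Uc_{\e'}$ for $\e'\geq\e$. Gronwall's lemma on $[\e,\e_0]$ thus gives $y(\e)\leq C$, which proves \eqref{apriori}.

\medskip\noindent{\bf 3.} Let $f,g$ be in the unit ball of $B(A)$, and let $\chi\in C_0^\infty(]-2,2[,[0,1])$ equal $1$ on $[-1,1]$. We now choose
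\[
f_\e=e^{-\sigma\e A}\chi(\e A)f,\qquad g_\e=e^{\sigma\e A}\chi(\e A)g,\qquad F_\e(z)=\ip{G_\e(z)f_\e}{g_\e}.
\]
Then $(\partial_\e+\sigma A)f_\e=Ae^{-\sigma\e A}\chi'(\e A)f$, and there is a similar formula for $(\partial_\e-\sigma A)g_\e$. By \eqref{N}, \eqref{deriv} and \eqref{apriori}, on $\Uc_\e$ we have
\begin{equation}\label{dF}
|\partial_\e F_\e|\leq\frac{C\omega(\e)}{\alpha\e},
\end{equation}
where
\[
\omega(\e)=\bar\eta(\e)+\e^{-1/2}\big(\nr{\one_{[1,2]}(\e|A|)f}+\nr{\one_{[1,2]}(\e|A|)g}\big).
\]
The dyadic decomposition of $f$ and $g$ shows that $\int_0^{\e_0}\omega(\e)\,d\e/\e\leq C$. Also $|F_{\e_0}|\leq C/\alpha$ on $\Uc_{\e_0}$. So $F_\e$ converges uniformly on the closure of $\C_{I,+}$ to a continuous function bounded by $C/\alpha$.

For fixed $z\in\C_{I,+}$, \eqref{quad} and the first inequality in \eqref{Gnorm} bound $G_\e$ in $\Lc(\Gc^*,\Gc)$ uniformly in $\e$. Hence $G_\e-R(z)=G_\e(H-H_\e)R(z)$ tends strongly to $0$. The limit of $F_\e(z)$ is therefore $\ip{R(z)f}g$, and (i) is proved.

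\medskip\noindent{\bf 4.} Suppose that $\nr{\jp A^sf}\leq1$ and $\nr{\jp A^sg}\leq1$. Then \eqref{dF} holds with $\omega(\e)\leq\bar\eta(\e)+2\e^{s-1/2}$. The function $\partial_\e F_\e$ is holomorphic on $\Uc_\e$, and this set contains the disc of radius $c\alpha\e$ around each point of the convex set $\C_{I,+}$. Cauchy's inequality and \eqref{dF} give
\[
|\partial_\e F_\e(z)-\partial_\e F_\e(z')|\leq\frac{C\omega(\e)}{\alpha\e}\min\Big(1,\frac{|z-z'|}{\alpha\e}\Big).
\]
In the same way $|F_{\e_0}(z)-F_{\e_0}(z')|\leq C\alpha^{-1}\min(1,|z-z'|/\alpha)$. We integrate over $]0,\e_0]$ and use Fubini's theorem to replace $\bar\eta$ by $\eta$. This proves \eqref{modulus}. Its right side tends to $0$ with $|z-z'|$ by dominated convergence. Part (iii) follows by splitting the integral at $t=|z-z'|/\alpha$.
\end{proof}

For the bound \eqref{bound} alone, only the order of magnitude of $V$ matters. The argument is of a type familiar in stabilization theory (compare \cite{Har89}).

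\begin{corollary}\label{cor-comp}
In the setting of theorem \ref{th-main}, let $\tilde V$ be any form with $K^{-1}V\leq\tilde V\leq KV$, $K\geq1$. Then \eqref{bound} holds for $H_0-i\tilde V$ on $\C_{I,+}$, with $C$ replaced by $6KC$.
\end{corollary}

\begin{proof}
Fix $z$, and let $M,\tilde M<\infty$ be the norms of the two resolvents from $B(A)$ to its dual. For $f,g$ in the unit ball of $B(A)$, let $u=(H_0-i\tilde V-z)^{-1}f$ and $v=R(z)^*g$. Then $\ip ug=\ip fv+i\ip{(\tilde V-V)u}v$. By \eqref{diss} and its adjoint version, $\ip{\tilde Vu}u\leq\tilde M$ and $\ip{Vv}v\leq M$. Hence $\tilde M\leq M+2(KM\tilde M)^{1/2}$, and so $\tilde M\leq(2+4K)M$.
\end{proof}

\begin{remark}
Condition (a) is automatic for bounded operators, and this gives a way around it. If $H$ is any maximal dissipative operator, then $T=(H-\lambda-i)^{-1}-i$ is bounded and dissipative. For $0<\mu<1$ and $\zeta=i/(1-\mu)$ we have $(H-\lambda-i\mu)^{-1}=-\zeta-\zeta^2(T-\mu\zeta)^{-1}$. To obtain the boundary value at $\lambda$, it is thus enough to check (b) and (c) for $T$ on an interval containing $0$.
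\end{remark}

\section{Application to the Helmholtz equation}\label{sec-helm}

Let $V_1\in C^\infty(\R^n,\R)$ satisfy $|\partial^\beta V_1|\leq C_\beta\jp x^{-\rho-|\beta|}$ for all $\beta$ and some $\rho\in\,]0,1]$. Let $V_h$ be measurable with $0\leq V_h\leq C$. We consider on $L^2(\R^n)$ the operators
\[
H_1=-h^2\Delta+V_1,\qquad H_h=H_1-iV_h .
\]
We write $D=-i\nabla$, and $\Opw$ for the Weyl quantization. We set $B=B(|x|)$ and $\nr u_{B^*}^2=\sup_{R\geq1}R^{-1}\int_{|x|<R}|u|^2$, which is equivalent to the dual norm. Constants are independent of $h$ unless stated otherwise.

\subsection{Assumptions on the absorption index}

Fix $E>0$. We assume throughout that there is an open set $\Oc\subset\R^n$ such that
\begin{equation}\label{gcc}
\begin{gathered}
\text{each bounded trajectory of $\xi^2+V_1(x)$ with energy $E$ passes over $\Oc$,}\\
V_h\geq\nu(h)\text{ on $\Oc$, with }\nu(h)\in\,]0,1].
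\end{gathered}
\end{equation}
We put $\alpha_h=\min(h,\nu(h))$. If $E$ is non-trapping we can take $\Oc=\emptyset$ and $\alpha_h=h$. Suppose that $V_h=\nu(h)V_2$, where $V_2$ is continuous and positive somewhere on each bounded trajectory, as in \cite{Roy10}. Since the trapped set is compact, \eqref{gcc} then holds with $\Oc=\{V_2>\gamma\}$ for some $\gamma>0$, and with $\gamma\nu(h)$ in place of $\nu(h)$.

By the same compactness, there is $V_0\in C_0^\infty(\Oc,[0,1])$ which is positive somewhere on each bounded trajectory of energy $E$. We use the escape function of \cite[Proposition 3.7]{Roy10}, which extends a construction of G\'erard and Martinez \cite{GM88}, for this compactly supported absorption only. It provides $q\in C_0^\infty(\R^{2n},\R)$, a bounded open interval $J\subset\,]0,\infty[$ containing $E$, and $c\in\,]0,1]$ such that for small $h$
\begin{equation}\label{escape}
\one_J(H_1)\Big(\frac ih[H_1,F]+CV_0\Big)\one_J(H_1)\geq c\one_J(H_1),
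\end{equation}
where $F=A_h+\Opw(q)$ and $A_h=\frac12(x\cdot hD+hD\cdot x)$. We fix a compact interval $I\subset J$ which is a neighborhood of $E$.

\begin{definition}
We call $V_h$ \emph{temperate} if there are $N\geq0$ and a nonincreasing integrable function $m:[0,\infty[\,\to\,]0,\infty[$ with the following property. For each $L$ there is $K$ such that
\begin{equation}\label{temp}
V_h(x)\leq K\Big\langle\frac{x-y}h\Big\rangle^N\big(V_h(y)+h\,m(|y|)\big)
\end{equation}
whenever $|x|,|y|\leq L$, and whenever $x$ and $y$ lie on the same half-line from the origin.
\end{definition}

We may and do assume that $N\geq2$ and $m(r)\geq\jp r^{-2}$. Then \eqref{temp} is automatic for $|x-y|\geq\jp y/2$. Here are some examples.
\begin{enumerate}[(1)]
\item Any measurable $V_h$ with $0\leq V_h\leq h\,m(|x|)$ is temperate.
\item So is $\nu(h)V_2$, if $V_2\geq0$ is bounded, locally Lipschitz, and satisfies $\partial_r^2V_2\leq m(|x|)$ for large $|x|$. Indeed, on a half-line and for large $y$ with $|x-y|\leq\jp y/2$,
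\[
V_2(x)\leq V_2(x)+V_2(2y-x)\leq2V_2(y)+m(|y|/3)|x-y|^2 .
\]
This includes all smooth $V_2\geq0$ with $(x\cdot\nabla)^jV_2$ bounded for $j\leq2$.
\item The class is stable under sums, and under multiplication by measurable functions which lie between two positive constants. For instance it contains $\nu(h)V_2$ for every measurable $V_2$ comparable to $\jp x^{-\delta}$, $\delta\geq0$.
\end{enumerate}

\subsection{Resolvent estimates and boundary values}

\begin{theorem}\label{th-helm}
Assume \eqref{gcc}. There is $h_0>0$ such that the following holds for $h\leq h_0$.
\begin{enumerate}[(i)]
\item If $V_h$ is temperate, then
\[
\sup_{z\in\C_{I,+}}\nr{(H_h-z)^{-1}}_{B\to B^*}\leq\frac C{\min(h,\nu(h))},
\]
and $\lim_{\mu\to0^+}\ip{(H_h-\lambda-i\mu)^{-1}f}g$ exists for all $\lambda\in I$ and $f,g\in B$.
\item Let $\frac12<s\leq1$ and $V_h=a_h^2+b_h$, where $a_h$ is real, $b_h$ is measurable, and
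\begin{gather*}
|a_h(x)-a_h(y)|\leq C|x-y|^s,\qquad|a_h(e^tx)-a_h(x)|\leq C|t|^s,\\
0\leq b_h\leq Ch\jp x^{-2s}.
\end{gather*}
Then for $z,z'\in\C_{I,+}$ with imaginary parts at most $1$,
\[
\nr{\jp x^{-s}\big((H_h-z)^{-1}-(H_h-z')^{-1}\big)\jp x^{-s}}\leq C\alpha_h^{-s-\frac12}|z-z'|^{s-\frac12}.
\]
\end{enumerate}
\end{theorem}

We begin with the second part, which follows from theorem \ref{th-main}.

\begin{proof}[Proof of (ii)]
Let $\gamma=\alpha_h/h\leq1$, $A=\gamma F$ and $\alpha=c\alpha_h$. The space $\Gc$ is the semiclassical Sobolev space of order one. The group $e^{i\tau F}$ is uniformly bounded on $\Gc$ for $|\tau|\leq1$, since $\Opw(q)$ is a bounded perturbation of $A_h$ there. The first two commutators of $H_1$ and of $V_0$ with $F$ are forms of size $O(h)$ and $O(h^2)$. By \eqref{escape}, proposition \ref{prop-old} applies to $H_1-i\alpha_hV_0$. Replacing $\alpha_hV_0$ by $V_h$ increases $Q$. So (a) and (c) hold for $H_h$ and, taking real parts in (b), $H_1$ contributes $Ct$.

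Let $|\tau|\leq1$. The dilation hypothesis gives $\nr{[a_h,e^{i\tau A_h}]}\leq C|h\tau|^s$. The unitary operator $U(\tau)=e^{-i\tau A_h}e^{i\tau F}$ solves $U'=i\Opw(q_\tau)U$, where $q_\tau$ stays bounded in $C_0^\infty(\R^{2n})$. Schur's test gives $\nr{[a_h,\Opw(q_\tau)]}\leq Ch^s$, so $\nr{[a_h,U(\tau)]}\leq Ch^s|\tau|$. With $\tau=\pm\gamma t$ we get
\[
\nr{[a_h,e^{\pm itA}]}\leq C(\alpha_ht)^s .
\]
Next, $\jp x^{-1}F$ is bounded from $\Gc$ to $L^2$, so $\nr{\jp x^{-1}(e^{i\tau F}-1)u}\leq C|\tau|\nr u_\Gc$. By H\"older's inequality,
\[
\big\Vert\sqrt{b_h}\,(e^{\pm itA}-1)u\big\Vert\leq C\sqrt h\,(\gamma t)^s\nr u_\Gc .
\]
Thus $a_h$ and $\sqrt{b_h}$ both satisfy \eqref{half} with $\delta(t)=Ct^{s-1/2}$, and theorem \ref{th-main} applies with $\eta(t)=Ct^{s-1/2}$.

We change the weights as in \cite{Roy10}. Let $R(z)=(H_h-z)^{-1}$. Since $[x,H_h]=2ih\,hD$, the operators $\jp A^sR(i)\jp x^{-s}$ and $\jp A^sR(i)^*\jp x^{-s}$ are uniformly bounded for $s=1$, and hence for $0\leq s\leq1$ by interpolation. We conclude with the identity
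\[
R(z)=R(i)+(z-i)R(i)^2+(z-i)^2R(i)R(z)R(i).\qedhere
\]
\end{proof}

A temperate index need not have any regularity under dilations. For the first part we therefore replace $F$ by bounded multipliers of Morawetz type, as in \cite{PV99}. For the limit we use a bilinear version of the spherical energy method (see for instance \cite{RT15}).

\begin{proof}[Proof of (i)]
Let $z=\lambda+i\mu\in\C_{I,+}$. We may assume $\mu\leq1$. Let $f\in B$, $u=(H_h-z)^{-1}f\in H^2$, $P=H_1-\lambda$, and
\[
\Gamma^2=\nr f_B\nr u_{B^*}+\nr f_B^2,\qquad\Gamma_1=\Gamma+\sqrt h\,\nr u_{B^*}.
\]
Since $Pu=f+i(V_h+\mu)u$, \eqref{diss} gives
\begin{equation}\label{basic}
\big\Vert\sqrt{V_h}\,u\big\Vert+\sqrt\mu\,\nr u+\nr{Pu}\leq C\Gamma .
\end{equation}
For $R\geq1$ we set $\psi=(R^2+|x|^2)^{1/2}$, $X=\nabla\psi$, and
\[
M_0=\tfrac12(X\cdot hD+hD\cdot X),\qquad M=M_0+R^{-1}\Opw(q).
\]

\noindent{\bf 1.} We show that for $T=M_0$ and for $T=\Opw(q)$, uniformly in $R$,
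\begin{equation}\label{mult}
\nr{Tu}_{B^*}\leq C(\nr u_{B^*}+\Gamma),\qquad\sqrt\mu\,\nr{Tu}+\big\Vert\sqrt{V_h}\,Tu\big\Vert\leq C\Gamma_1 .
\end{equation}
Let $v=\chi(hD)u$, where $\chi\in C_0^\infty(\R^n)$ equals $1$ on a large ball. On the frequencies of $u-v$ the Laplacian dominates $V_1-\lambda$. Also $\nr{[V_1,\chi(hD)]\jp x}\leq Ch$ by Schur's test. Hence
\[
\nr{\jp{hD}^2(u-v)}\leq C\nr{P(u-v)}\leq C\big(\nr{Pu}+h\nr{\jp x^{-1}u}\big)\leq C\Gamma_1 .
\]
This bounds the contribution of $u-v$ to \eqref{mult}. The kernels of $\chi(hD)$, $T\chi(hD)$ and $\Opw(q)$ are $O(h^{-n}\jp{(x-y)/h}^{-\infty})$, so these operators are uniformly bounded on $L^2$ and on $B^*$. It remains to estimate $\sqrt{V_h}\,Tv$. Since $\int m(|y|)|v|^2\leq C\nr v_{B^*}^2$, we have
\begin{equation}\label{wv}
\int\big(V_h+h\,m(|y|)\big)|v(y)|^2\,dy\leq C\Gamma_1^2 .
\end{equation}
The kernel of $\Opw(q)$ is supported where $x+y$ is bounded. There, either $x$ and $y$ are bounded or $|x-y|\geq\jp y/2$, so \eqref{temp} holds. The Cauchy--Schwarz inequality and \eqref{wv} then settle the case $T=\Opw(q)$.

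For $M_0$, note that $|M_0v-X\cdot hDv|\leq Ch\jp x^{-1}|v|$. Choose a Schwartz function $k$ with $\int e^{-ip\tau}k(\tau)\,d\tau=p$ for $|p|\leq\sup\{|\xi|:\xi\in\operatorname{supp}\chi\}$. Since $|X|\leq1$, Fourier inversion gives
\[
X(x)\cdot hDv(x)=\int k(\tau)\,v(y)\,d\tau,\qquad y=x-h\tau X(x).
\]
Therefore
\[
\int V_h|X\cdot hDv|^2\,dx\leq C\iint|k(\tau)|\,V_h(x)\,|v(y)|^2\,dx\,d\tau .
\]
Consider first the region $\psi(x)\geq2h|\tau|$. There $x$ and $y$ lie on the same half-line and $|x-y|\leq h|\tau|$. The map $x\mapsto y$ is radial and increasing, and its Jacobian is at least $2^{-n}$ because $0\leq\nabla^2\psi\leq1/\psi$. By \eqref{temp} and \eqref{wv}, this region contributes at most $C\Gamma_1^2$. In the remaining region we have $|\tau|\geq1/(2h)$ and $|x|,|y|\leq3|\tau|$. Since $|v(y)|^2\leq Ch^{-n}\jp y\nr u_{B^*}^2$, its contribution is $O(h^\infty)\nr u_{B^*}^2$. This proves \eqref{mult}. With \eqref{basic} we deduce
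\begin{equation}\label{upper}
|\ip{i[H_1,T]u}u|\leq2|\ip{f+i(V_h+\mu)u}{Tu}|\leq C\Gamma\Gamma_1 .
\end{equation}

\noindent{\bf 2.} Let $S=\frac ih[H_1,\Opw(q)]$. The operator $\jp x^3S\jp x^3$ is uniformly bounded, and
\begin{align}
\frac ih[H_1,F]&=2(hD)^2-x\cdot\nabla V_1+S,\notag\\
\frac ih[H_1,M_0]&=2hD\cdot(\nabla^2\psi)hD-\frac{h^2}2\Delta^2\psi-X\cdot\nabla V_1 .\label{morawetz}
\end{align}
The first commutator is $2H_1$ plus a uniformly bounded operator, and $\one_{\R\setminus J}(H_1)\leq CP^2$. So \eqref{escape} implies, in the sense of forms on $H^2$,
\begin{equation}\label{global}
\frac ih[H_1,F]+CV_0+CP^2\geq\frac c2 .
\end{equation}
Let $\phi=\jp{x/R}^{-3/2}$. We claim that
\begin{equation}\label{compare}
R\,\frac ih[H_1,M]\geq\phi\,\frac ih[H_1,F]\,\phi-CR^{-\rho}\jp{x/R}^{-1-\rho}.
\end{equation}
For the kinetic terms, we use $R\nabla^2\psi\geq\phi^2$ and $\phi(hD)^2\phi=hD\cdot\phi^2hD-h^2\phi\Delta\phi$, together with $|\phi\Delta\phi|+R|\Delta^2\psi|\leq CR^{-2}\phi^2$. The potential terms differ by
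\[
\big(\jp{x/R}^{-1}-\phi^2\big)|x\cdot\nabla V_1|\leq C|x/R|^2\jp{x/R}^{-3}|x|^{-\rho}.
\]
Finally $|1-\phi|\leq C|x/R|^2$ gives $\pm(S-\phi S\phi)\leq CR^{-2}\jp x^{-2}$. Each error is bounded by the last term of \eqref{compare}, which proves the claim.

We now apply \eqref{global} to $\phi u$. We have $\nr{[P,\phi]u}\leq CR^{-1}(\nr{P\phi u}+\nr{\phi u})$ and $V_0\leq V_h/\nu(h)$. By \eqref{basic}, for large $R$,
\[
\Big\langle\frac ih[H_1,F]\phi u,\phi u\Big\rangle\geq\frac c4\nr{\phi u}^2-\frac{C\Gamma^2}{\nu(h)} .
\]
Let $\Sigma^2=\sup_{R\geq R_0}R^{-1}\int_{|x|<R}|u|^2$, which is finite. For $R\geq R_0$ we have $R^{-1}\int\jp{x/R}^{-1-\rho}|u|^2\leq C\Sigma^2$, with $C$ independent of $R_0$. So \eqref{compare} and \eqref{upper} yield
\[
\Sigma^2\leq Ch^{-1}\Gamma\Gamma_1+C\nu(h)^{-1}\Gamma^2+CR_0^{-\rho}\Sigma^2 .
\]
We fix $R_0$ so large that the last term is absorbed. Since $\nr u_{B^*}^2\leq R_0\Sigma^2$, Young's inequality gives $\nr u_{B^*}^2\leq C\Gamma^2/\alpha_h$. Hence $\nr u_{B^*}\leq C\nr f_B/\alpha_h$.

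\medskip\noindent{\bf 3.} We turn to the limit. Now $h$ and $\lambda$ are fixed, and by density we may take $f\in C_0^\infty$. Constants may depend on these data. The functions $u_\mu=(H_h-\lambda-i\mu)^{-1}f$ are bounded in $B^*$ and in $H^2_{\rm loc}$. Let $u_0$ be their limit in $H^1_{\rm loc}$ along some sequence $\mu\to0$. We show that $u_0$ is outgoing. Write $\nabla^\perp$ for the tangential gradient, and put
\[
w_\mu(r)^2=\int_{|x|=r}\Big(r^{-1}|\nabla^\perp u_\mu|^2+r^{-1-\rho}|u_\mu|^2+V_h|u_\mu|^2+V_h|\partial_ru_\mu|^2\Big).
\]
Take $R=1$, so that $\nabla^2\psi$ is nonnegative and equals $\jp x^{-1}$ on tangential vectors. Then \eqref{basic}, \eqref{mult}, \eqref{upper} and \eqref{morawetz} show that $w_\mu$ is bounded in $L^2(1,\infty)$, and that $M_0u_\mu$ is bounded in $B^*$. Both bounds pass to the limit $\mu=0$.

In $L^2(S^{n-1})$, let $U_\mu(r)=r^{(n-1)/2}u_\mu(r\,\cdot)$ and $Z_\mu=U_\mu'-ik_\mu U_\mu$, where $k_\mu=\sqrt{\lambda+i\mu}/h$. For large $r$ the equation reads
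\[
Z_\mu'=-ik_\mu Z_\mu+\Lambda U_\mu-ih^{-2}V_hU_\mu,
\]
where
\[
\Lambda(r)=\frac1{r^2}\Big(-\Delta_{S^{n-1}}+\frac{(n-1)(n-3)}4\Big)+\frac{V_1(r\,\cdot)}{h^2}.
\]
Let $\Phi_\mu=\ip{Z_\mu}{Z_0}-\ip{\Lambda U_\mu}{U_0}$ and $\zeta=-i(k_\mu-k_0)$. Using $U_\mu'=Z_\mu+ik_\mu U_\mu$, we compute
\[
\Phi_\mu'-\zeta\Phi_\mu=\ip{(2\zeta\Lambda-\Lambda')U_\mu}{U_0}-\frac i{h^2}\ip{V_hU_\mu}{Z_0}+\frac i{h^2}\ip{Z_\mu}{V_hU_0}.
\]
We have $r^{-1}|\ip{\Lambda U_\mu}{U_0}|+|\ip{\Lambda'U_\mu}{U_0}|\leq Cw_\mu w_0$. Also $|\zeta|\leq C\Re\zeta$, so $|\zeta e^{-\zeta r}|\leq C/r$. Therefore $|(e^{-\zeta r}\Phi_\mu)'|\leq Cw_\mu w_0$. For $\mu>0$ the function $e^{-\zeta r}\Phi_\mu$ is integrable at infinity, so
\[
|e^{-\zeta r}\Phi_\mu(r)|\leq C\nr{w_0}_{L^2(r,\infty)}.
\]
Letting $\mu\to0$ along the sequence, we get $\nr{Z_0(r)}^2\leq Crw_0(r)^2+C\nr{w_0}_{L^2(r,\infty)}$ for almost every large $r$. This gives the radiation condition
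\begin{equation}\label{rad}
\frac1R\int_R^{2R}\nr{Z_0(r)}^2\,dr\longrightarrow0\qquad(R\to\infty).
\end{equation}

Let $\tilde u_0$ be a limit obtained in the same way, along any sequence, from a source $g\in C_0^\infty$. For large $r$, Green's formula without complex conjugation gives
\[
\int_{\R^n}(u_0g-f\tilde u_0)=h^2\int_{S^{n-1}}\big(Z_0\tilde U_0-U_0\tilde Z_0\big)(r).
\]
We average over $r\in[R,2R]$ and use \eqref{rad} and the $B^*$ bounds. We find $\int u_0g=\int f\tilde u_0$. Thus $u_0$ does not depend on the sequence, and the limit exists.
\end{proof}

Under the hypothesis of (i) alone, we do not claim that the limit is continuous in $\lambda$.

\section{Necessity of the regularity conditions}\label{sec-nec}

An absorption which is concentrated at the nodes of a standing wave hardly damps that wave, and acts as a mirror. This is the mechanism of the Borrmann effect in X-ray diffraction. We turn it into counterexamples with the following lemma.

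\begin{lemma}\label{lem}
Let $V\geq0$ and $T=T^*$ be bounded on $\Hc$, and suppose that $\nr{TR(\lambda+i\mu)T}\leq M$ for $0<\mu\leq1$. If $u$ lies in the domain of $H_0$ and in the range of $T$, and $(H_0-\lambda)u=\sqrt V\,y$, then
\[
\nr{Tu}\leq\sqrt M\,\big(\nr y+\Vert\sqrt V\,u\Vert\big).
\]
\end{lemma}

\begin{proof}
Let $R=R(\lambda+i\mu)$. The adjoint version of \eqref{diss} gives $\Vert TR\sqrt V\Vert^2=\Vert\sqrt VR^*T\Vert^2\leq M$. Now let $\mu\to0$ in the identity $Tu=TR\sqrt V(y-i\sqrt Vu)-i\mu TRu$.
\end{proof}

\subsection{The Dini condition and the H\"older exponent}

Take $\Hc=L^2(\R)$, $H_0=-i\partial_x$ and $A=x$. Then $H_0(t)=H_0+t$. So (a) and (c) hold for every bounded $V\geq0$ and every $J$, with $\alpha=t_0=1$. Let $f=\one_{[-1,1]}$.

\begin{theorem}\label{th-sharp}
Let $\eta>0$ be nondecreasing on $]0,1]$, with $\eta(t)/t$ nonincreasing. There is a bounded $V\geq0$ which satisfies the inequality (b) with this $\eta$ and has the following properties.
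\begin{enumerate}[(i)]
\item If $\int_0^1\eta(t)\,dt/t=\infty$, then $\sup_{0<\mu\leq1}\nr{\jp A^{-s}R(i\mu)\jp A^{-s}}=\infty$ for every $s\geq0$.
\item If $\eta(t)=t^\theta$ with $0<\theta<1$, then $|\ip{(R(i\mu)-R(i0))f}f|\geq c\mu^\theta$ for small $\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $v(x)=\eta(1/|x|)/(4|x|)$ for $|x|\geq1$, and $v(x)=0$ for $|x|<1$. Define
\[
Vu(x)=v(x)\big(u(x)-u(-x)\big).
\]
This operator vanishes on even functions and multiplies odd functions by $2v$. We have
\[
\big(V(t)+V(-t)-2V\big)u(x)=4v(x)\sin^2(tx)\,u(-x).
\]
The two monotonicity assumptions, used for $|x|\geq1/t$ and for $|x|\leq1/t$ respectively, give $4v(x)\sin^2(tx)\leq t\eta(t)$. So (b) holds.

(i) Let $S=\int_1^Lv$. Let $u$ be the even function equal to $S^{-1}\int_{|x|}^Lv$ for $|x|\leq L$ and to $0$ elsewhere. Then $u=1$ on $[-1,1]$ and $Vu=0$. Moreover $H_0u=\sqrt V\,y$, where $y$ is odd and $\nr y^2=1/S$. Since $S\to\infty$ as $L\to\infty$, lemma \ref{lem} excludes any finite bound.

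(ii) The function $u=-iR(i\mu)f\in H^1(\R)$ is real and solves $u'+Vu+\mu u=f$. Its even and odd parts $u_+$, $u_-$ satisfy
\[
u_-'+\mu u_+=f,\qquad u_+'+(2v+\mu)u_-=0 .
\]
By theorem \ref{th-main}, $u$ is bounded in $L^2_{\rm loc}$ as $\mu\to0$. So $u_-(x)=1+O(\mu)$ for each fixed $x\geq1$, and $\ip uf=2u_+(1)+O(\mu)$. On $[1,\infty[$ we have $(u_+u_-)'=-\mu u_+^2-(2v+\mu)u_-^2<0$, and $u_+u_-\to0$ at infinity. Hence $u_\pm>0$ there, and $u_-$ decreases. Integrating $(u_+-u_-)'=\mu(u_+-u_-)-2vu_-$ gives
\[
u_+(1)=u_-(1)+2\int_1^\infty v\,u_-\,e^{-\mu(x-1)}\,dx .
\]
By dominated convergence this tends to $1+2\int_1^\infty v$. Since $u_-\leq u_-(1)$, it is at most
\[
1+2\int_1^\infty v\,e^{-\mu(x-1)}\,dx+O(\mu)\leq1+2\int_1^\infty v-c\mu^\theta .\qedhere
\]
\end{proof}

So the term $\eta(t)$ in \eqref{modulus} cannot be improved. Neither can the power $t^{s-1/2}$. Indeed, let $K_\mu=-i(H_0-i\mu)^{-1}$, which has kernel $e^{-\mu(x-y)}\one_{y<x}$. If $s-\frac12<\theta<1$, the function $g=x^{-1-\theta}\one_{x>1}$ is in the domain of $\jp A^s$, and $\ip{K_\mu f}g$ differs from its limit by at least $c\mu^\theta$.

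The criterion \eqref{half} is sharp as well: the condition $\delta\in L^1(dt/t)$ cannot be replaced by $\delta\in L^p(dt/t)$ with $p>1$.

\begin{proposition}
Let $w(x)=\one_{|x|\geq1}/(x\log(e|x|))$, $Wu=\ip uw$ and $V=W^*W$. Then \eqref{half} holds with $\delta(t)=C/\log(e/t)$, but $|\ip{R(i\mu)f}f|\to\infty$ as $\mu\to0$.
\end{proposition}

\begin{proof}
The first claim follows from $\int\min(t^2x^2,4)\,w^2\leq Ct/\log^2(e/t)$. For the second, put $p_\mu=\ip{K_\mu f}w$. Then $p_\mu\geq2\int_1^\infty e^{-\mu x}w\,dx\to\infty$, and $\ip{K_\mu w}f=-p_\mu$ because $w$ is odd. The formula for a rank one perturbation gives
\[
-i\ip{R(i\mu)f}f=\ip{K_\mu f}f+\frac{p_\mu^2}{1+\ip{K_\mu w}w}.
\]
The first term is positive, and
\[
\ip{K_\mu w}w=\iint_{x,y>0}\big(e^{-\mu|x-y|}-e^{-\mu(x+y)}\big)w(x)w(y)\,dx\,dy .
\]
This is nonnegative. It is bounded uniformly in $\mu$, because $w(x)\leq1/x$ for $x>0$ and $(e^{-|x-y|}-e^{-x-y})/(xy)$ is integrable on the quadrant.
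\end{proof}

\subsection{The condition at infinity for the Helmholtz equation}

If $m$ is integrable, theorem \ref{th-helm} and example (2) apply to every smooth $V_2\geq0$ with $|\partial^\beta V_2|\leq C_\beta m(|x|)$ which satisfies the dynamical condition. Here is the converse, in a situation with no trapped trajectory.

\begin{theorem}\label{th-counter}
Let $n\geq2$, and let $m:[0,\infty[\,\to\,]0,1]$ be nonincreasing with $\int_0^\infty m=\infty$. For any function $\nu(h)\in\,]0,1]$, there is a smooth radial $V_2\geq0$ such that $|\partial^\beta V_2|\leq C_\beta m(|x|)$ for all $\beta$ and
\[
\sup_{0<\mu\leq1}\nr{\jp x^{-s}\big(-h^2\Delta-i\nu(h)V_2-1-i\mu\big)^{-1}\jp x^{-s}}=\infty
\]
for all $s\geq0$ and all $h\in\{1,\frac12,\frac13,\dots\}$.
\end{theorem}

\begin{proof}
Let $(h_k)_{k\geq1}$ take each value $1,\frac12,\frac13,\dots$ infinitely often. We construct $V_2$ on larger and larger balls. At stage $k$, with $h=h_k$ and $V=\nu(h)V_2$, we produce $y$ and a nonzero $u\in C_0^\infty$, supported where $V_2$ has been defined, such that
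\begin{equation}\label{goal}
(-h^2\Delta-1)u=\sqrt V\,y,\qquad\nr y+\Vert\sqrt V\,u\Vert\leq\frac2k\nr{\jp x^{-k}u}.
\end{equation}
By lemma \ref{lem} this proves the theorem. We start with $V_2=0$ on the unit ball. Suppose that $V_2$ is defined for $|x|\leq L$, takes values in $[0,1]$ and vanishes near $|x|=L$.

\medskip\noindent{\bf 1.} Let $Y$ be a normalized spherical harmonic of degree $\ell$, and
\[
\Psi(x)=\varphi(r)Y(x/r),\qquad\varphi(r)=r^{1-n/2}J_{\ell+n/2-1}(r/h),\qquad r=|x| .
\]
This is a smooth solution of $(-h^2\Delta-1)\Psi=0$. As $p\to\infty$, the Bessel function satisfies $J_p(t)\sim(t/2)^p/\Gamma(p+1)$ uniformly for bounded $t$. So we can fix $\ell$ so large that
\[
\nr\Psi_{L^2(|x|<L)}\leq\frac\gamma k,\qquad\text{where }\gamma=\nr{\jp x^{-k}\Psi}_{L^2(|x|<2L)}.
\]
By the asymptotics of $J_p$ at infinity, $\varphi$ has zeros $2L+1<r_1<r_2<\cdots$ with $h\leq r_{j+1}-r_j\leq4h$, and $|\varphi'(r)|\leq C_kr^{-(n-1)/2}$ for $r\geq1$. Here $C_k$ denotes constants which may depend on all the choices made so far.

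\medskip\noindent{\bf 2.} Let $0<\delta<h/4$ and $v_j=e^{-1/\delta}m(r_j+1)$. Since $v_j\leq1$ and $\sum v_j=\infty$, there is $N$ such that $S=\sum_{j\leq N}v_j$ lies in $[\delta^{-2},2\delta^{-2}]$. Let $\chi\in C_0^\infty(]-2,2[,[0,1])$ equal $1$ on $[-1,1]$. For $L\leq r\leq r_N+1$ we define
\[
V_2=\sum_{j\leq N}v_j\,\chi\Big(\frac{r-r_j}\delta\Big).
\]
The terms have disjoint supports. Since $\delta^{-|\beta|}e^{-1/\delta}$ is bounded for each $\beta$, we have $|\partial^\beta V_2|\leq C_\beta m(r)$, with $C_\beta$ independent of $k$ and $\delta$.

\medskip\noindent{\bf 3.} Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $]-\infty,-1]$ and to $1$ on $[1,\infty[$. We set
\[
u=\zeta(r)\Psi,\qquad\zeta(r)=1-\sum_{j\leq N}\frac{v_j}S\,\vartheta\Big(\frac{r-r_j}\delta\Big).
\]
Then $u=\Psi$ for $r\leq2L$ and $u=0$ for $r\geq r_N+\delta$. For $|r-r_j|\leq2\delta$ we have $|\varphi|\leq C_k\delta r^{-(n-1)/2}$. The function
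\[
(-h^2\Delta-1)u=-h^2(2\zeta'\varphi'+\varphi\Delta\zeta)Y
\]
is supported in the shells $|r-r_j|\leq\delta$. On the $j$-th shell it is bounded by $C_kv_j(S\delta)^{-1}r^{-(n-1)/2}|Y|$, while $V=\nu(h)v_j$. So it equals $\sqrt V\,y$ for some $y$, and
\[
\nr y^2\leq\frac{C_k}{S\delta}\leq C_k\delta,\qquad\int_{|x|>L}V|u|^2\leq C_kS\delta^3\leq2C_k\delta .
\]
For small $\delta$ we get $\nr y+\Vert\sqrt V\,u\Vert\leq2\gamma/k$, which implies \eqref{goal}.
\end{proof}

\begin{remark}
With $m(r)=\jp r^{-1}$ we obtain an index which has bounded derivatives and tends to $0$ at infinity. These are the only conditions at infinity stated for Theorem 3.2 in the May 2009 preprint version of \cite{Roy10}. The proof there uses two commutators with the generator of dilations, and applies when $(x\cdot\nabla)^jV_2$ is bounded for $j\leq2$. Theorem \ref{th-counter} shows that some additional assumption of this kind is needed, and theorem \ref{th-helm} provides a much weaker one.
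\end{remark}

\end{document}
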